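# Voting with mixed goods: EJR-M is NP-hard, and the optimal proportionality degree is attainable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Peters, Aziz, Bei and Suksompong proved that every approval election with divisible and indivisible goods has an EJR-M allocation. They asked whether one can be found in polynomial time. They also left open whether the optimal average-satisfaction bound can be met for all cohesive groups at once. We settle both questions. Finding an EJR-M allocation is strongly NP-hard, even with one indivisible good. On the other hand, one allocation always meets the optimal bound at every real level $t\ge1$ and satisfies EJR-M at every integer level. This bound is exactly twice the guarantee of their GreedyEJR-M rule. We also show that their strong EJR-1 axiom can be met by the *average* member of each cohesive group. This raises the proportionality degree known to be compatible with that axiom from about $t/2$ to $t-1$, which we prove optimal.

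## 1. Model and previous results

We use the model of [1]. There are $n$ agents and a resource $R$, consisting of a cake $[0,c]$ and $m$ indivisible goods. A *bundle* is a finite union of cake intervals together with a set of goods. Its size $s(\cdot)$ is its length of cake plus its number of goods. We identify bundles that differ in finitely many points of cake.

Agent $i$ approves a bundle $R_i$ and has utility $u_i(A)=s(A\cap R_i)$. An *allocation* is a bundle of size at most a given $\alpha\in(0,c+m]$. Put
$$b=\alpha/n,\qquad q=n/\alpha .$$
For a nonempty set $S$ of agents, let $R_S=\bigcap_{i\in S}R_i$, with cake part $C_S$ and indivisible part $G_S$. Write $\bar u_S(A)$ for the average utility in $S$. For real $t>0$, the group $S$ is *$t$-cohesive* if $|S|\ge tq$ and $s(R_S)\ge t$. We call $t$ the *level*.

An allocation $A$ satisfies:

- **EJR-M** if, whenever $S$ is $t$-cohesive and $R_S$ contains a bundle of size exactly $t$, some $i\in S$ has $u_i(A)\ge t$.
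- **Strong EJR-1** if every $t$-cohesive $S$ has a member with $u_i(A)>t-1$, and has a member with $u_i(A)\ge t$ unless $C_S\subseteq A$.
- **Proportionality degree $f$** if $\bar u_S(A)\ge f(t)$ for every $t\ge1$ and every $t$-cohesive $S$.

Both axioms reduce to extended justified representation (EJR) [2] when there is no cake, and to cake EJR [4] when there are no indivisible goods.

For $t\ge1$, write $k=\lfloor t\rfloor$ and $z=t-k$, and define
$$d(t)=t-1+\frac{z(1-z)}{t}=2k-\frac{k(k+1)}{t}.$$

### What was known

To our knowledge, the best results on these notions are those of Lu et al. [1].

1. Their main theorem is that the rule GreedyEJR-M satisfies EJR-M. Its proportionality degree is exactly $d(t)/2$. They ask whether an EJR-M allocation can be computed in polynomial time.
2. Their generalized Method of Equal Shares (MES) satisfies strong EJR-1 in polynomial time. Its degree is $t/2+O(1)$.
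3. Their generalized Proportional Approval Voting (PAV) gives average utility greater than $t-1$, extending [3]. It violates both axioms, even on instances with only cake.
4. For every $t\ge1$ and $\varepsilon>0$, some instance has no allocation giving all $t$-cohesive groups average utility at least $d(t)+\varepsilon$ [1, Theorem B.1]. Their matching result [1, Theorem B.2] uses a different allocation for each $t$. They leave open whether one allocation works for all $t$.

There has since been much progress in neighbouring models. For approval-based committee elections, Frank and Peters [5] gave a polynomial-time rule for full justified representation (FJR). Becker, Greger and Peters [6] proved that a core committee exists and can be found in polynomial time. Skowron [7] extended their method to the core up to one project in participatory budgeting. These results do not yield EJR-M, which is an exact requirement at real levels.

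For indivisible projects with additive utilities, strong NP-hardness is known for FJR [8] and for EJR [9]. Those results concern non-binary utilities and do not settle the present model.

## 2. New results

Our first theorem shows that, unless P = NP, the main theorem of [1] cannot be made efficient by any rule.

**Theorem 1.** Unless P = NP, no polynomial-time algorithm computes an EJR-M allocation. This holds even under all of the following conditions:

- there is exactly one indivisible good;
- all numbers are given in unary over a common denominator;
- the requirement $u_i(A)\ge t$ is relaxed to $u_i(A)\ge t-1/n^2$.

With no indivisible goods, or with no cake, generalized MES finds an EJR-M allocation in polynomial time. The hardness therefore comes from mixing the two kinds of resource.

The next theorem answers the second question of [1].

**Theorem 2.** Every instance has an allocation $A$ such that, for every real $t\ge1$ and every $t$-cohesive group $S$,
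$$\max_{i\in S}u_i(A)\ge\lfloor t\rfloor\qquad\text{and}\qquad \bar u_S(A)>d(t).$$

Thus $A$ satisfies EJR-M at all integer levels and has twice the degree of GreedyEJR-M. By item 4 above, this degree is optimal for every $t$.

The third theorem replaces "some member" by "the average member" in strong EJR-1.

**Theorem 3.** Every instance has an allocation $A$ such that, for every nonempty group $S$:

- (a) if $C_S\not\subseteq A$, then $\bar u_S(A)\ge b|S|$;
- (b) if $G_S\not\subseteq A$, then $\bar u_S(A)>b|S|-1$.

In particular, $A$ satisfies strong EJR-1 and gives every $t$-cohesive group average utility greater than $t-1$. If $\alpha$ and all cake endpoints are multiples of $1/D$ for an integer $D$, an allocation with these last two properties can be computed in time polynomial in $n,m,c,D$.

So the representation guarantees of generalized MES and generalized PAV can be achieved together. The algorithm is polynomial for unary input, where EJR-M is already hard.

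The last theorem shows that the two positive results cannot be merged.

**Theorem 4.** For every $t\ge1$ and $\varepsilon>0$, there is an instance with a $t$-cohesive group $S$ such that $\bar u_S(A)<t-1+\varepsilon$ for every allocation $A$ satisfying EJR-M or strong EJR-1.

Hence the degree in Theorem 3 is optimal subject to strong EJR-1. Also, since $d(t)>t-1$ for non-integer $t$, Theorem 2 cannot be strengthened to EJR-M at all levels.

## 3. Proof of Theorem 1

We reduce from the NP-complete Balanced Complete Bipartite Subgraph problem [10, problem GT24]. Given a bipartite graph $(U,V,E)$ and an integer $r$, it asks whether the graph contains $K_{r,r}$. We may assume $2\le r\le\min(|U|,|V|)$.

The idea is as follows. If a biclique exists, EJR-M forces so much spending on cake that the indivisible good is unaffordable. Many supporters of that good must then be compensated with cake, and any way of doing so reveals a biclique.

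### Construction

Set
$$p=|U|,\qquad w=2r^2,\qquad \eta=1/w,\qquad t=1+\eta,$$
$$M=w+1,\qquad K=2pw,\qquad q=wKMp,\qquad \varepsilon=1/q^2 .$$
These parameters satisfy
$$M\eta=t,\qquad KM\varepsilon<1/q,\qquad (M+r)\varepsilon<\eta/r,\qquad t+1<3(1-\varepsilon). \tag{1}$$
For the third relation, note that $(M+r)rw\le 2Mrw\le q$. For the fourth, note that $t\le 9/8$.

There is one indivisible good $g$. There are $K$ *districts*, each containing $M$ *copies* of the graph. The cake and agents are as follows.

- Each copy has its own cake interval of length $t/r$ for every $v\in V$. All these intervals are disjoint, and together they form the cake.
- Each copy has a *vertex agent* for every $u\in U$. She approves $g$ and the intervals of her copy that correspond to neighbours of $u$.
- Each district has $tq-r$ *hub agents*, who approve exactly the cake of that district.
- Further agents approve only $g$. Their number is chosen so that $g$ has exactly $q+Kr-1$ supporters in total.

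This is well defined, since $tq$ is an integer exceeding $r$ and there are $KMp\le q$ vertex agents. The number of agents is $n=Ktq+q-1$. Set
$$\alpha=n/q=Kt+1-1/q .$$
The construction has polynomial size, and $\alpha$ and all endpoints are polynomially bounded multiples of $1/q$. Also $1/n^2\le\varepsilon$.

### Extracting a biclique

Suppose the graph contains $K_{r,r}$. Let $A$ be any allocation satisfying EJR-M up to additive error $\varepsilon$. Let $y_j$ be the length of cake that $A$ selects in district $j$.

**Step 1: $y_j\ge t-M\varepsilon$ for every $j$.**

Fix a copy in district $j$. The $r$ vertex agents of the biclique in this copy, together with the district's hub agents, number $tq$. They commonly approve $r$ intervals of total length $t$. So one of them has utility at least $t-\varepsilon$.

If the hub agents have this much utility, then $y_j\ge t-\varepsilon$. Otherwise, each of the $M$ copies has a vertex agent with utility at least $t-\varepsilon$. She gets at most $1$ from $g$, so at least $\eta-\varepsilon$ of her copy's cake is selected. Hence $y_j\ge M(\eta-\varepsilon)=t-M\varepsilon$.

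**Step 2: $g\notin A$, and few districts receive much extra cake.**

The numbers $e_j=y_j-(t-M\varepsilon)$ are nonnegative. Feasibility and (1) give
$$\mathbf 1[g\in A]+\sum_j e_j\le \alpha-K(t-M\varepsilon)=1-1/q+KM\varepsilon<1 .$$
Thus $g\notin A$, and $y_j<t+1$ for every $j$.

Call district $j$ *light* if $y_j\le 1+2\eta$, and *heavy* otherwise. A heavy district has $e_j>\eta$, so fewer than $w$ districts are heavy.

**Step 3: some light district contains $r$ served agents.**

Call a supporter of $g$ *served* if her utility is at least $1-\varepsilon$. Any $q$ supporters of $g$ form a $1$-cohesive group with common bundle $\{g\}$. So at most $q-1$ supporters are unserved, and at least $Kr$ are served. Since $g\notin A$, all served agents are vertex agents.

A copy with a served agent contains at least $1-\varepsilon$ of selected cake. Since $y_j<t+1<3(1-\varepsilon)$, each district has at most two such copies, and hence at most $2p$ served agents. If every light district had at most $r-1$ served agents, the total would be at most
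$$K(r-1)+2p(w-1)<Kr,$$
a contradiction.

**Step 4: any $r$ served agents in a light district give a biclique.**

Each of these agents disapproves at most $(1+2\eta)-(1-\varepsilon)=2\eta+\varepsilon$ of the cake selected in that district. By Step 1 and (1), the cake they all approve has length at least
$$t-M\varepsilon-r(2\eta+\varepsilon)=t-\frac1r-(M+r)\varepsilon>(r-1)\frac tr .$$
Their common cake is a union of whole intervals of length $t/r$, so it contains at least $r$ such intervals. In particular, the agents belong to the same copy. They therefore correspond to $r$ distinct vertices of $U$ with at least $r$ common neighbours.

### Conclusion

Given an algorithm as in the theorem, run it on the constructed instance. Look for a light district with at least $r$ served agents, and take any $r$ of them. Accept if they correspond to $r$ distinct vertices with at least $r$ common neighbours, and reject in all other cases.

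Acceptance certifies a biclique. By Steps 1–4, we accept whenever a biclique exists. This decides an NP-complete problem in polynomial time. ∎

**Remark.** The proof invokes EJR-M only for bundles consisting of $g$ or of whole intervals. It therefore also applies when the intervals are indivisible projects. So finding an EJR outcome in participatory budgeting with cost utilities is strongly NP-hard, even when all projects but one have the same cost.

## 4. Proof of Theorem 2

We use the marginal-contribution argument for PAV [2, 3], with a linear cost penalty in place of the budget constraint. A cost penalty is also used in [7].

The sharp bound $d(t)$ depends on utilities being integers, which fails for cake. We therefore optimize integer *credits* that bound the utilities from below. The difficulty is to keep these credits valid when different groups approve overlapping cake. The following structure does this.

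### Ledgers

Consider a finite sequence $(S_1,B_1),\dots,(S_L,B_L)$. Each $S_a$ is a nonempty group, and groups may repeat. The $B_a\subseteq R_{S_a}$ are pairwise disjoint bundles of size at most $1$, possibly empty. Write
$$A_a=B_1\cup\dots\cup B_a,\qquad j_i(a)=|\{a'\le a: i\in S_{a'}\}| .$$
The sequence is a *ledger* if each entry $a$ is of at least one of two kinds:

- *full*: $s(B_a)=1$;
- *closed*: $R_{S_a}\subseteq A_a$, and $j_i(a)\le s(R_{S_a})$ for all $i\in S_a$.

The ledger's bundle is $A=A_L$, and the *credit* of agent $i$ is $j_i=j_i(L)$. The empty sequence is a ledger.

Every bundle of size at least $1$ contains a bundle of size exactly $1$: take an indivisible good if there is one, and otherwise take cake. We use this fact in Lemmas 6 and 7.

**Lemma 5 (credits are valid).** In a ledger, $u_i(A)\ge j_i$ for every $i$.

*Proof.* We show $u_i(A_a)\ge j_i(a)$ by induction on $a$. Only entries with $i\in S_a$ raise her credit. If such an entry is full, her utility also rises by $1$. If it is closed, then $u_i(A_a)\ge s(R_{S_a})\ge j_i(a)$. ∎

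**Lemma 6 (appending).** An entry with group $S$ can be appended to a ledger if either

- (i) $s(R_S\setminus A)\ge1$, or
- (ii) $j_i+1\le s(R_S)$ for all $i\in S$.

*Proof.* If (i) holds, append a full entry with bundle inside $R_S\setminus A$. If (i) fails and (ii) holds, then $(S,R_S\setminus A)$ is a closed entry. ∎

**Lemma 7 (deleting).** After any entry is deleted from a ledger, the remaining groups, in the same order, can be given bundles that make them a ledger.

*Proof.* Process the remaining entries in order. An entry that was full keeps its bundle. Any other entry $a$ was closed. For such an entry, let $F$ be the part of $R_{S_a}$ not covered by the earlier bundles of the new sequence.

If $s(F)\ge1$, give the entry a bundle of size $1$ inside $F$, making it full. Otherwise give it $F$. It is then closed, because no count $j_i(a)$ has increased.

It remains to check disjointness. The kept bundles are pairwise disjoint. A newly chosen bundle is disjoint from all earlier bundles by construction. It also lies in $R_{S_a}$, which is contained in the *old* prefix $A_a$. Hence it is disjoint from all later kept bundles. ∎

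### The allocation

Let $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$, and define
$$\Phi=\sum_i H_{j_i}-qL .$$
This depends only on the sequence of groups. The empty ledger has $\Phi=0$, and $\Phi\le nH_L-qL$, which is negative for large $L$. So only finitely many group sequences have $\Phi\ge0$. Choose a ledger that maximizes $\Phi$ and, subject to that, maximizes $L$. Let $A$ be its bundle.

By Lemma 7 and optimality, $\sum_{i\in S_a}1/j_i\ge q$ for every entry $a$. Summing over the entries gives
$$qL\le\sum_{a}\sum_{i\in S_a}\frac1{j_i}=|\{i:j_i>0\}|\le n .$$
Thus $s(A)\le L\le\alpha$, so $A$ is an allocation.

By the choice of the ledger, every group $S$ that can be appended satisfies
$$\sum_{i\in S}\frac1{j_i+1}<q. \tag{2}$$

### The guarantees

Let $S$ be $t$-cohesive, with $t=k+z$ and $k=\lfloor t\rfloor\ge1$. Let $S'=\{i\in S:j_i\le k-1\}$.

If $S'$ is nonempty, it can be appended by Lemma 6(ii), because $s(R_{S'})\ge s(R_S)\ge k$. Then (2) gives $|S'|/k<q$. So, whether or not $S'$ is empty,
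$$|S'|<kq\le\frac kt|S| .$$
By Lemma 5, more than a $z/t$ fraction of $S$ has utility at least $k$. This proves the first assertion of the theorem. For the second, there are two cases.

**Case 1: $s(R_S\setminus A)<1$.** Every member of $S$ has utility greater than $t-1$. More than a $z/t$ fraction has utility at least $k=(t-1)+(1-z)$. Hence
$$\bar u_S(A)>t-1+\frac zt(1-z)=d(t).$$

**Case 2: $s(R_S\setminus A)\ge1$.** By Lemma 6(i) and (2), the average of $1/(j_i+1)$ over $S$ is less than $q/|S|\le1/t$. Every integer $j\ge0$ satisfies
$$\frac1{j+1}\ge\frac{2k-j}{k(k+1)},$$
because $k(k+1)-(j+1)(2k-j)=(k-j)(k-j-1)\ge0$. Averaging over $S$ and applying Lemma 5,
$$\bar u_S(A)\ge\frac1{|S|}\sum_{i\in S}j_i>2k-\frac{k(k+1)}t=d(t).\qquad ∎$$

## 5. Proof of Theorem 3

Cake EJR is obtained by maximizing logarithmic welfare [4], whereas EJR for indivisible goods is obtained from harmonic welfare [2]. We replace both by one quadratic objective, in which each purchase is assigned to a group of its supporters. The objective has the form of the potential for weighted congestion games with linear costs [11].

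### The objective

Cut the cake at all endpoints of approved intervals. Call the resulting intervals and the indivisible goods *items*. Let $N_e$ be the set of agents approving item $e$. Put $\sigma_e=1$ for goods and $\sigma_e=0$ for cake items.

For each item $e$ and nonempty $S\subseteq N_e$, introduce a variable $x_{e,S}\ge0$, the amount of $e$ assigned to $S$. Require
$$\sum_S x_{e,S}\le s(e)\ \text{ for every item } e,\qquad x_{e,S}\in\{0,1\}\ \text{ if $e$ is a good}.$$
We impose no budget constraint. Let $A$ contain an amount $\sum_S x_{e,S}$ of each item $e$. Put
$$v_i=\sum_{e}\sum_{S\ni i}x_{e,S},$$
so that $v_i\le u_i(A)$. Write $\bar v_S$ for the average of $v_i$ over $S$. Define
$$\Psi(x)=\sum_{e,S}x_{e,S}\,|S|\Bigl(b|S|-\frac{\sigma_e}2\Bigr)-\frac12\sum_i v_i^2 .$$
Changing one variable $x_{e,S}$ by $h$ changes $\Psi$ by
$$h\,|S|\Bigl(b|S|-\bar v_S-\frac{\sigma_e+h}{2}\Bigr), \tag{3}$$
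where $\bar v_S$ is evaluated before the change.

**Lemma 8.** If $\bar v_S\le b|S|$ whenever $x_{e,S}>0$, then $s(A)\le\alpha$.

*Proof.* If $x_{e,S}>0$, then $v_i>0$ for all $i\in S$. The inequality of arithmetic and harmonic means gives
$$\sum_{i\in S}\frac b{v_i}\ge\frac{b|S|}{\bar v_S}\ge1 .$$
Therefore
$$s(A)=\sum_{e,S}x_{e,S}\le\sum_{e,S}x_{e,S}\sum_{i\in S}\frac b{v_i}=\sum_{i:\,v_i>0}b\le\alpha.\qquad ∎$$

### Existence

The feasible set is compact and $\Psi$ is continuous. Among the maximizers of $\Psi$, choose one that selects as many indivisible goods as possible.

Suppose $x_{e,S}>0$. Apply (3) with $h=-1$ if $e$ is a good, and with $h\uparrow0$ if $e$ is cake. Optimality gives $\bar v_S\le b|S|$. By Lemma 8, $A$ is an allocation.

If $C_S\not\subseteq A$, some cake item $e$ with $S\subseteq N_e$ is not fully selected. Applying (3) with $h\downarrow0$ gives $\bar v_S\ge b|S|$. This proves (a).

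If $G_S\not\subseteq A$, some good $e$ with $S\subseteq N_e$ is unselected. By our choice of maximizer, setting $x_{e,S}=1$ strictly decreases $\Psi$. So (3) gives $\bar v_S>b|S|-1$. This proves (b).

Finally, let $S$ be $t$-cohesive, so that $b|S|\ge t$. If $R_S\subseteq A$, every member has utility at least $t$. Otherwise (a) or (b) applies. In all cases $\bar u_S(A)>t-1$, and $\bar u_S(A)\ge t$ unless $C_S\subseteq A$. This implies strong EJR-1.

### Computation

Let $\delta=1/(nD)$. Then $b$ and all item sizes are multiples of $\delta$. Redefine $\sigma_e=\delta$ for cake items. Formula (3) and Lemma 8 remain valid.

Start from $x=0$ and apply the following moves as long as one is available.

- **Add.** If $e$ is not fully selected and some nonempty $S\subseteq N_e$ has $\bar v_S\le b|S|-\sigma_e$, increase $x_{e,S}$ by $\sigma_e$.
- **Remove.** If $x_{e,S}>0$ and $\bar v_S>b|S|$, decrease $x_{e,S}$ by $\sigma_e$.

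Each $x_{e,S}$ stays a multiple of $\sigma_e$, so the constraints are preserved. By (3), an addition does not decrease $\Psi$. A removal increases $\Psi$ by
$$\sigma_e\Bigl(\sum_{i\in S}v_i-b|S|^2\Bigr)\ge\delta^2,$$
since the bracket is a positive multiple of $\delta$. As $b|S|\le\alpha$, we always have
$$\Psi\le\sum_i\bigl(\alpha v_i-v_i^2/2\bigr)\le n\alpha^2/2 .$$
So there are at most $n\alpha^2/(2\delta^2)$ removals. The number of additions exceeds the number of removals by at most $(c+m)/\delta$.

We store only the positive variables. To find an addition, it suffices to test, for each item and each group size, the supporters with the smallest values $v_i$. The total time is therefore polynomial in $n,m,c,D$.

At termination, Lemma 8 gives $s(A)\le\alpha$. Property (b) holds because no good can be added. If $C_S\not\subseteq A$, then
$$\bar v_S>b|S|-\delta\ge b|S|-1 .$$
Since $b|S|$ and all $v_i$ are multiples of $\delta$, some $i\in S$ then has $v_i\ge b|S|$. Strong EJR-1 and the bound $\bar u_S(A)>t-1$ follow as before. ∎

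## 6. Proof of Theorem 4

A $t'$-cohesive group is $t$-cohesive whenever $t'\ge t$. By increasing $t$ slightly and decreasing $\varepsilon$, we may assume that $t=k+z$ is rational, with $k\ge1$ an integer and $0<z<1$.

Both axioms have the following consequence:

$(*)$ If $|S|\ge\theta q$ and $C_S$ has length at least $\theta>0$, then some member of $S$ has utility at least $\theta$.

For EJR-M this is immediate. For strong EJR-1, note that if $C_S\subseteq A$ then every member has utility at least $\theta$.

**Construction.** Choose a large integer $q$ such that $zq$ is an integer and $\tau:=t+2/q<k+1$. Put $K=zq+1$.

The agents are a set $S$ of size $tq$, together with disjoint classes $X_1,\dots,X_K$ of $\tau q-1$ further agents each. There are $k+1$ indivisible goods, approved exactly by $S$. For every class $X_j$ and every $i\in S$, there is a separate cake interval of length $\tau$, approved exactly by $X_j\cup\{i\}$. Set
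$$\alpha=\frac nq=K\Bigl(\tau-\frac1q\Bigr)+t=K\tau+k-\frac1q .$$
The group $S$ is $t$-cohesive, and its members approve pairwise disjoint pieces of cake. Let $A$ be an allocation satisfying $(*)$.

**$A$ contains at most $k$ goods.** By $(*)$, each class $X_j$ receives at least $\tau-1/q$ of cake. Different classes approve disjoint cake. So at most $t<k+1$ of the budget remains for goods.

**$A$ does not contain exactly $k$ goods.** Suppose it does. Then $A$ contains less than $K\tau$ of cake, so the members of some class $X_j$ have utility less than $\tau$.

Apply $(*)$ to $X_j\cup\{i\}$ with $\theta=\tau$, for each $i\in S$. It follows that every $i\in S$ has utility at least $\tau$, and so receives at least $\tau-k$ from cake. The selected cake therefore has length at least $tq(\tau-k)$. But
$$tq(\tau-k)-K\tau=\tau(kq-1)-ktq=2k-\tau>0,$$
because $\tau<k+1\le2k$. This is a contradiction.

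**The average utility of $S$.** We have shown that $A$ contains at most $k-1$ goods. Each point of cake benefits only one member of $S$, so
$$\bar u_S(A)\le k-1+\frac{\alpha}{tq}.$$
As $q\to\infty$, the right-hand side tends to $k-1+z=t-1$. ∎

## 7. What remains open

We have not determined the best proportionality degree compatible with EJR-M at all real levels. By [1] and Theorem 4, it lies between $d(t)/2$ and $t-1$.

Theorem 2 is an existence result. The algorithm of Theorem 3 is pseudo-polynomial, and we do not know whether its guarantees can be achieved in polynomial time for binary input.

## References

[1] X. Lu, J. Peters, H. Aziz, X. Bei, W. Suksompong. Approval-based voting with mixed goods. AAAI 2023. Full version: arXiv:2211.12647.

[2] H. Aziz, M. Brill, V. Conitzer, E. Elkind, R. Freeman, T. Walsh. Justified representation in approval-based committee voting. *Social Choice and Welfare* 48, 2017.

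[3] H. Aziz, E. Elkind, S. Huang, M. Lackner, L. Sánchez-Fernández, P. Skowron. On the complexity of extended and proportional justified representation. AAAI 2018.

[4] X. Bei, X. Lu, W. Suksompong. Truthful cake sharing. AAAI 2022. Extended version in *Social Choice and Welfare*.

[5] F. Frank, J. Peters. A polynomial-time rule satisfying full justified representation. arXiv:2608.05397, 2026.

[6] P. Becker, M. Greger, D. Peters. Existence of the core in approval-based committee elections. arXiv:2609.11912, 2026.

[7] P. Skowron. Core up-to-one for participatory budgeting with additive utilities. arXiv:2609.15928, 2026.

[8] C. Baharav, J. de Raaij, A. Totschnig. The complexity of justified representation with additive utilities. arXiv:2609.02030, 2026.

[9] N. Boehmer, C. Dong, L. Kreisel, M. Utke. Approval-based multiwinner voting with candidate qualities. arXiv:2609.08830, 2026.

[10] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

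[11] D. Fotakis, S. Kontogiannis, P. Spirakis. Selfish unsplittable flows. *Theoretical Computer Science* 348, 2005.
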